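\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diam}{diam}

\title{Pricing Online Decisions: The Limits of Watching Where Cars Park}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Eden, Fiat and Je\.z showed that parking fees, computed only from where earlier cars have parked, lead selfish drivers on a line to a nearly optimal assignment. They asked whether this can be done in other metric spaces and, more broadly, whether online algorithms can be converted into dynamic pricing schemes.

We show that in their model the answer is no. There are towns with $n$ slots in which every randomized pricing scheme has price of anarchy $n^{\Omega(1/\log\log n)}$, even if it is told the optimal cost in advance. A centralized online algorithm with the same knowledge of the past is $O(\log^3 n)$-competitive. We also show that this gap does not arise on trees, where we give a scheme that observes only the set of occupied slots and has polylogarithmic price of anarchy.
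\end{abstract}

\section{Introduction}

Drivers arrive in a town one after another, each looking for a parking slot near her goal. If parking is free, each takes the nearest vacant slot, and the total walking distance can be exponentially larger than necessary \cite{KP93,KMV94}. A planner who hears each driver's goal and orders her to a slot loses only a polylogarithmic factor \cite{MNP06,BBGN14}. Real planners, however, neither hear goals nor give orders.

Cohen, Eden, Fiat and Je\.z \cite{CEFJ15} proposed \emph{dynamic posted prices} for this and other online problems. Before each arrival the planner puts a fee on every vacant slot, and the driver minimizes fee plus distance. A central feature of their model is that fees depend only on the \emph{observable history}: sensors report where cars have parked, but not where their drivers were headed. Three kinds of planner should therefore be distinguished.
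\begin{enumerate}
\item An online algorithm knows all goals so far, including the current one, and chooses the slot.
\item An online algorithm with observable history knows the current goal and where earlier cars parked, and chooses the slot.
\item A pricing scheme knows where earlier cars parked, and the driver chooses the slot.
\end{enumerate}

On the line, \cite{CEFJ15} give a pricing scheme with price of anarchy $O(\log\Delta)$, where $\Delta$ is the ratio of the largest to the smallest nonzero distance. With an estimate of the optimal cost they obtain $O(\log n)$. They leave open whether good prices exist in other metric spaces, as a test case for whether online algorithms can be priced in general.

\subsection{Problems and Results}

Throughout, $n$ is the number of slots.

\subsubsection*{Strategic parking in general metrics}

Our main result (Theorem~\ref{thm:main}) is a family of towns in which every randomized pricing scheme has price of anarchy
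\[
n^{\Omega(1/\log\log n)}.
\]
The adversary is oblivious. The scheme may know the town, the input distribution and the exact optimal cost, and it may remember the entire sequence of parking decisions. If several slots may share a location, the bound is also $\Omega(\Delta)$, exponentially worse than what is possible on the line.

The $O(\log^3 n)$-competitive algorithm of Meyerson, Nanavati and Poplawski \cite{MNP06} samples a tree in advance and then uses only the current goal and the set of vacant slots. So planners of the first two kinds have polylogarithmic ratio in every metric, and planners of the third kind do not.

\subsubsection*{Strategic parking on trees}

For every weighted tree we give a randomized pricing scheme with price of anarchy $O(\log^{11}n)$ (Theorem~\ref{thm:tree}). It observes only the current set of occupied slots. It needs no estimate of the optimum, and its guarantee does not depend on $\Delta$. We have not optimized the exponent.

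\section{Related Work}

For centralized online metric matching the optimal deterministic ratio is $2n-1$ \cite{KP93,KMV94}. Randomized ratios of $O(\log^3n)$ and $O(\log^2n)$ were obtained in \cite{MNP06,BBGN14}, through random tree embeddings in the style of Bartal \cite{Bartal96}.

The scheme of \cite{CEFJ15} for the line imitates the Harmonic algorithm of Gupta and Lewi \cite{GL12}. Arndt, Ascher and Pruhs \cite{AAP23} reach $O(\log n)$ on the line without a prior estimate, by computing one from the goals of earlier cars.

The closest work to ours is that of Bender, Gilbert, Krishnan and Pruhs \cite{BGKP20}, who ask for polylogarithmic posted prices on trees. They show that an algorithm on a tree can be priced exactly when it is monotone. They also obtain ratio $O(\log^6\Delta\log^2n)$ on \emph{search} instances, in which the optimum moves only one car. Bender, Gilbert and Pruhs \cite{BGP21} handle general instances on spiders. The inputs in our lower bound are search instances, so the search result does not extend to all metrics under observable history. We know of no earlier lower bound for dynamic parking prices beyond those that hold for all online algorithms.

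For several other problems, prices match the best online algorithms exactly or up to a constant factor. Examples are deterministic $k$-server on trees \cite{CEFJ19}, and makespan and maximum flow time on related machines \cite{FFR17,IMPS17}.

Our result for trees borrows three tools: a hybrid argument in the manner of \cite{GL12}, heavy paths \cite{ST83}, and the pricing of a partition of a tree into connected regions \cite{CEFJ15,BGKP20}.

\section{Pricing Parking Slots in General Metrics}

\subsection{Problem Definition}

A \emph{town} is a finite metric space $(V,d)$ whose points are \emph{garages}. Each garage has one or more interchangeable slots, $n$ in total, and is \emph{open} while one of them is vacant. An input is a sequence of at most $n$ goals $g_1,g_2,\ldots\in V$.

Before car $i$ arrives, a pricing scheme posts a price $P_i(v)$ on every open garage. The prices are a function of the garages $x_1,\ldots,x_{i-1}$ taken by earlier cars and of the scheme's random bits. Car $i$ takes an open garage $x_i$ that minimizes $d(g_i,x_i)+P_i(x_i)$. The \emph{cost} is $\sum_i d(g_i,x_i)$, and $\OPT$ is the least cost of an assignment that respects the capacities. The \emph{price of anarchy} is the least $c$ such that the expected cost is at most $c\cdot\OPT$ for every input, however the cars break ties.

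In this section cars break ties by one fixed order on $V$. We write $H_m=\sum_{i=1}^m1/i$ and $[q]=\{1,\ldots,q\}$.

\begin{theorem}\label{thm:main}
For every sufficiently large $K$ there is a town with $n=K^{\Theta(K)}$ slots and nonzero distances in $[1,2^{K+1}]$, and a distribution over inputs with $\OPT=1$, on which every pricing scheme has expected cost at least $(2^K-1)/8$.
\end{theorem}

In \cite{CEFJ15} the town is a weighted graph with one slot per vertex. Corollary~\ref{cor:graph} transfers the bound to that setting.

The idea is to send one car too many to some garage. Its last car must park elsewhere, which overbooks another garage, and so on. The adversary fills garages at growing distance scales, and the chain ends cheaply only if it reaches a hidden target next to its origin. Garages are filled in batches with two geometric properties. First, no displaced car can be lured into the current batch, so it lands among heavy traffic and goes unnoticed. Second, all goals in a batch rank the possible targets in the same way, so the prices can aim at only one target at a time.

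\subsection{The Town}

Set
\[
q=K^6,\qquad N=q^{K+1},\qquad X=K^3,\qquad Z=N(X^2+1),\qquad B=NXZ.
\]
There are $N$ garages, the vectors $x=(x_0,\ldots,x_K)\in[q]^{K+1}$, each with $B$ slots. Informally, a step of length $2^\ell$ must change coordinate $\ell$, and may reset coordinate $\ell+1$ at no extra cost.

Formally, a \emph{route} for $x,y$ is a vector $(k_0,\ldots,k_K)$ of nonnegative integers such that, with $k_{-1}=0$, every $\ell\in\{0,\ldots,K\}$ satisfies
\begin{equation}\label{eq:route}
k_{\ell-1}\ge1\quad\text{or}\quad k_\ell\ge2\quad\text{or}\quad k_\ell=\one[x_\ell\ne y_\ell].
\end{equation}
Let $d(x,y)$ be the minimum of $\sum_\ell k_\ell2^\ell$ over all routes for $x,y$.

\begin{lemma}\label{lem:metric}
The function $d$ is a metric of diameter less than $2^{K+1}$. If $j$ is the first coordinate in which $x$ and $y$ differ, then:
\begin{enumerate}
\item[(a)] $d(x,y)\ge2^j$, with equality if $x$ and $y$ agree outside coordinates $j$ and $j+1$;
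\item[(b)] if $j<K$, changing $x_{j+1}$ does not change $d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Symmetry is clear. The vector $k_\ell=\one[x_\ell\ne y_\ell]$ is a route, which bounds the diameter. The zero vector is a route exactly when $x=y$.

Let $k$ be a route for $x,y$ and $k'$ a route for $y,z$. Suppose the first two alternatives of \eqref{eq:route} fail for $k+k'$ at $\ell$. Then $k_\ell=\one[x_\ell\ne y_\ell]$ and $k'_\ell=\one[y_\ell\ne z_\ell]$, and at most one of these is $1$. Their sum is therefore $\one[x_\ell\ne z_\ell]$. So $k+k'$ is a route for $x,z$, and the triangle inequality follows.

Among the cheapest routes for $x,y$, take one whose first nonzero index $\ell$ is largest. Suppose $\ell<j$. Then $x_\ell=y_\ell$, so \eqref{eq:route} gives $k_\ell\ge2$. Set $k_\ell$ to $0$. If $k_{\ell+1}\ge1$, increase it by one, and otherwise set it to $\one[x_{\ell+1}\ne y_{\ell+1}]$. Now \eqref{eq:route} holds at $\ell$ and $\ell+1$, and it still holds at $\ell+2$ because $k_{\ell+1}$ did not decrease. The cost did not increase, which contradicts our choice.

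Hence $k_\ell=0$ for all $\ell<j$, and \eqref{eq:route} gives $k_j\ge1$. So $d(x,y)\ge2^j$. If $x,y$ agree outside $j$ and $j+1$, the $j$th unit vector is a route. This proves (a). Since $k_j\ge1$, our cheapest route remains a route when $x_{j+1}$ changes. So the change does not increase the distance, and neither does undoing it. This proves (b).
\end{proof}

\subsection{A Quiet Input and a Loaded Input}

Draw independent uniformly random permutations $\pi_0,\ldots,\pi_{K-1}$ of $[q]$. The \emph{target} is the garage $t$ in which $t_j$ is the last element of $\pi_j$ for $j<K$, and $t_K$ is independent and uniform. The \emph{origin} $o$ is obtained from $t$ by adding $1$ modulo $q$ to coordinate $0$, so $d(o,t)=1$.

The input has \emph{stages} $j=0,\ldots,K-1$. Stage $j$ has one \emph{phase} for each value $b\ne t_j$, in the order $\pi_j$. Phase $(j,b)$ fills the garages $x$ with
\[
(x_0,\ldots,x_{j-1},x_j)=(t_0,\ldots,t_{j-1},b).
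\]
They split into $q^{K-j-1}$ \emph{batches}, each consisting of $q$ garages that differ only in coordinate $j+1$. The phase handles its batches in an independent uniformly random order. The target and the sequence of batches together form the \emph{schedule}.

A garage is \emph{fresh} if it belongs to no batch begun so far. At the end, the fresh garages are those that agree with $t$ in coordinates $0,\ldots,K-1$.

Every garage has a \emph{quota}. In the \emph{quiet} input all quotas are $B$. The \emph{loaded} input differs only in that $o$ has quota $B+1$. In both, a batch $A$ is handled as follows.
\begin{enumerate}
\item For each $a\in A$ in a fixed order, draw $X_a$ uniformly from $[X]$. Send cars with goal $a$ until the number of such cars sent so far is exactly $X_a$ short of the quota.
\item Run $X$ \emph{rounds} of $Z$ cars each. In round $p$, the garages $a\in A$ with $X_a\ge p$ get distinct uniformly random positions in $[Z]$, and the car in $a$'s position has goal $a$. Every other car of the round has an independent uniformly random fresh goal.
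\end{enumerate}
All rounds together contain at most $(N/q)XZ=B/q$ cars, so step 1 is well defined. Each garage in a batch is the goal of exactly its quota of cars. Each remaining garage is the goal of at most $B/q$ cars. Thus a quiet input has $\OPT=0$. A loaded input has $\OPT=1$, attained by sending one car from $o$ to $t$.

Fix a deterministic pricing scheme. The next two subsections lead to the following lemma.

\begin{lemma}\label{lem:core}
Let $\alpha$ be the probability that the scheme has positive cost on the quiet input. Let $\beta$ be the probability that it has cost at least $2^K-1$ on the loaded input. If $K$ is large enough, then $\alpha+\beta\ge1/2$.
\end{lemma}

\subsection{What the Scheme Observes}

Arbitrary prices may drive a car away from an open goal. To set this aside we define an idealized sequence of parking decisions, the \emph{record} $y=(y_1,y_2,\ldots)$. For a batch $A$ in stage $j$, fix a garage $z_A\ne t$ that agrees with the members of $A$ outside coordinates $j$ and $j+1$ and has $j$th coordinate $t_j$. It is fresh while $A$ is handled.

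Suppose the first $i-1$ cars have parked at $y_1,\ldots,y_{i-1}$, and consider the prices posted after this history.
\begin{itemize}
\item If $g_i$ is open, set $y_i=g_i$.
\item Otherwise car $i$ \emph{overflows}. Let $v$ be the garage it chooses under these prices. Set $y_i=v$ if $v$ is fresh, and otherwise set $y_i=z_A$, where $A$ is the current batch.
\end{itemize}
A fresh garage occurs at most $B/q$ times in the record, so it is always open. On a quiet input no car overflows and $y=g$.

On a loaded input the record satisfies the following invariant between batches. All garages that are not fresh are full. Each fresh garage has as many vacant slots as there are cars left in its quota, except for one \emph{overbooked} garage $h$, which has one slot fewer.

Indeed, initially $h=o$. A batch that does not contain $h$ causes no overflow. If the batch contains $h$, then step 1 leaves $X_h-1$ vacant slots there. Exactly one car overflows, namely the car with goal $h$ in round $X_h$. The fresh garage recorded for it becomes the new $h$.

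\begin{lemma}\label{lem:real}
Suppose the scheme has cost zero when the record $y$ is itself given as the sequence of goals. Then on input $g$ the cars park exactly at $y$.
\end{lemma}

\begin{proof}
By induction, car $i$ faces the same prices and vacancies on inputs $g$ and $y$. If $y_i=g_i$, it parks at $y_i$ by assumption. If it overflows and chooses a fresh garage, that garage is $y_i$ by definition.

In the remaining case its goal is $h\in A$ and it chooses some $v\in A\setminus\{h\}$. Write $z=z_A$. By Lemma~\ref{lem:metric}(a),
\[
d(h,v)-d(h,z)=2^{j+1}-2^j=d(z,v)-d(z,z).
\]
So cars with goals $h$ and $z$ compare $v$ with $z$ in the same way, ties included. On input $y$, car $i$ has goal $z$ and prefers $v$. This contradicts the assumption of zero cost.
\end{proof}

\begin{lemma}\label{lem:tv}
The laws of the pair (schedule, record) under the quiet and the loaded input have total variation distance at most $2KH_qH_N/X$.
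\end{lemma}

\begin{proof}
We couple the two experiments. Give them the same $t$, and reveal the same batches one at a time. Suppose the records agree before batch $A$, and condition on the past of both experiments. If $h\notin A$, the two records of this batch have the same law.

Suppose $h\in A$. Step 1 leaves a number of vacant slots at $h$ that is uniform on $\{1,\ldots,X\}$ in the quiet record and on $\{0,\ldots,X-1\}$ in the loaded one. For the other garages the laws agree. So we can make the records of step 1 equal except with probability $1/X$. Given that they are equal, all rounds have the same conditional law except the round of the overflow.

In that round, condition on the positions given to garages of $A\setminus\{h\}$, which have the same law in both experiments. Let $S$ be the set of remaining positions and $W$ the set of fresh garages. Then $|S|\ge Z-q\ge NX^2$ and $|W|\le N$. Index the record of the round by positions.

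In the quiet experiment the entries $(y_u)_{u\in S}$ are independent and uniform on $W$. The loaded experiment is the same, except that at one uniformly random $u\in S$ the entry is a garage $f_u\in W$ determined by the preceding record. The likelihood ratio is therefore
\[
\Lambda=\frac{|W|}{|S|}\sum_{u\in S}\one[y_u=f_u].
\]
Under the quiet law, each indicator equals $1$ with probability $1/|W|$ given everything before it. So the indicators are independent, $\E\Lambda=1$, and
\[
\E|\Lambda-1|\le\sqrt{\operatorname{Var}\Lambda}\le\sqrt{|W|/|S|}\le1/X.
\]
Hence a batch that contains $h$ breaks the coupling with probability at most $2/X$.

It remains to count such batches in the loaded experiment. Suppose $r$ phases of a stage remain. Given $t$ and the past, the next one is uniform among them, so its garages include $h$ with probability at most $1/r$. If they do not, $h$ stays fixed throughout the phase. Within a phase, when $r'$ batches remain, the next one contains the current $h$ with probability at most $1/r'$. The expected number of batches that contain $h$ is thus at most $KH_qH_N$.
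\end{proof}

\subsection{Prices Aim at One Target at a Time}

During phase $(j,b)$, let $U$ be the set of garages that agree with $t$ before coordinate $j$ and whose $j$th coordinate comes after $b$ in $\pi_j$. All of them are fresh, and $t\in U$. If $r$ values come after $b$, then $|U|=rq^{K-j}$.

Let $A$ be the current batch. A garage of $A$ and a garage of $U$ first differ in coordinate $j$. By Lemma~\ref{lem:metric}(b), each garage of $U$ is equally far from all members of $A$. So under any prices, all goals in $A$ have the same favorite garage within $U$.

For each car $i$ that belongs to a round, let $u(i)\in[Z]$ be its position, and let $c_i$ be this favorite under the prices posted after $y_1,\ldots,y_{i-1}$. Summing over these cars, define
\[
Y=\sum_i\frac{\one[c_i=t]}{Z-u(i)+1}.
\]
This is a function of the schedule and the record. Call an overflow with $y_i=t$ a \emph{hit}.

\begin{lemma}\label{lem:hit}
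Under the quiet input, $\E Y\le KXH_qH_Z/q$. Under the loaded input, the probability that there is a hit and $Y\le1/8$ is at most $1/8$.
\end{lemma}

\begin{proof}
In the quiet experiment, condition on the batches begun so far and on the earlier cars, but not on $t$. This determines $U$ and $c_i$. The cars depend on the schedule only through those batches, so $t$ is uniform on $U$. Hence $c_i=t$ with probability $1/|U|$. Summing over stages, phases, batches, rounds and positions gives
\[
\E Y=\sum_{j=0}^{K-1}\sum_{r=1}^{q-1}\frac{q^{K-j-1}\,X\,H_Z}{r\,q^{K-j}}\le\frac{KXH_qH_Z}{q}.
\]

In the loaded experiment, condition on the schedule, on all the numbers $X_a$ and on the cars before $i$. This determines the partial sum $Y_i$ of $Y$ up to and including its $i$th term. Car $i$ overflows with conditional probability at most $1/(Z-u(i)+1)$. Since $z_A\ne t$, a hit requires the car to choose $t$, and so requires $c_i=t$. Therefore
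\[
\Pr[\text{there is a hit and }Y\le1/8]\le\E\sum_i\one[Y_i\le1/8]\,\frac{\one[c_i=t]}{Z-u(i)+1}\le\frac18.\qedhere
\]
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We have $H_q=O(\log K)$ and $H_N,H_Z=O(K\log K)$. So both $2KH_qH_N/X$ and $KXH_qH_Z/q$ are $O(\log^2K/K)$. Take $K$ so large that both are at most $1/64$.

Let $G$ be the event that $Y\le1/8$ and the scheme has cost zero on input $y$. It depends only on the schedule and the record. Under the quiet input, Lemma~\ref{lem:hit} and Markov's inequality give $\Pr[G]\ge7/8-\alpha$. Under the loaded input, Lemma~\ref{lem:tv} then gives $\Pr[G]\ge3/4-\alpha$. By Lemma~\ref{lem:hit}, with probability at least $5/8-\alpha$ the event $G$ holds and there is no hit.

In that case the cars really park at $y$, by Lemma~\ref{lem:real}. Each overflow costs the distance from the old overbooked garage to the new one. So the total cost is at least $d(o,h)$ for the final $h$. This garage is fresh at the end and is not $t$, so $d(h,t)=2^K$ by Lemma~\ref{lem:metric}(a). Hence $d(o,h)\ge2^K-1$.
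\end{proof}

A scheme with finite price of anarchy has cost zero on quiet inputs, so Lemma~\ref{lem:core} already gives a lower bound of $(2^K-1)/2$. Taking copies of the town removes the reliance on inputs with $\OPT=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=2^K-1$. Take $2M$ copies of the town, with distance $2^{K+1}$ between garages of different copies. There are $n=2MNB=K^{\Theta(K)}$ slots. Draw $I$ uniformly from $[2M]$. Present independent quiet inputs on copies $1,\ldots,I-1$, followed by a loaded input on copy $I$. Then $\OPT=1$. By averaging over random bits, it suffices to consider a deterministic scheme.

First suppose that, with probability more than $1/2$, some car of the quiet inputs on copies $1,\ldots,M$ parks outside its own copy. Since $\Pr[I>M]=1/2$, the expected cost is at least $2^{K+1}/4$, and we are done.

Otherwise, for each $i\le M$, copy $i$ is still empty after the first $i-1$ quiet inputs with probability at least $1/2$. Given such a past, the prices on copy $i$ define a scheme for a single town. The actual run agrees with the run of that scheme until a car parks outside the copy, which by itself costs more than $M$.

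Let $\alpha_i$ be the probability that a quiet input on copy $i$ costs at least $1$, and $\beta_i$ the probability that a loaded one costs at least $M$, both following $i-1$ quiet inputs. Lemma~\ref{lem:core} gives $\alpha_i+\beta_i\ge1/4$. The expected cost is at least
\[
\sum_{i=1}^M\bigl(\Pr[I>i]\,\alpha_i+\Pr[I=i]\,M\beta_i\bigr)\ge\sum_{i=1}^M\frac{\alpha_i+\beta_i}{2}\ge\frac M8.\qedhere
\]
\end{proof}

Knowing the number of cars does not help the scheme. We may append one car for each slot that an optimal assignment leaves vacant, with that slot's garage as its goal. Every input then has exactly $n$ cars and still has $\OPT=1$.

\begin{corollary}\label{cor:graph}
There are arbitrarily large graphs with $n$ vertices, positive edge weights and one slot per vertex, on which every randomized pricing scheme has price of anarchy $n^{\Omega(1/\log\log n)}$. This holds even under the promise $1\le\OPT\le2$.
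\end{corollary}

\begin{proof}
Replace each garage by a star with $B$ vertices and edges of length $1/n$. Join the centers by edges of the original lengths, and place all goals at centers. Cars break ties first by garage and then by a fixed order within the star.

All cars rank the slots within a given star in the same way, namely by price plus distance from its center. A deterministic scheme for the graph thus induces one for the garages: charge the least such sum over the vacant slots of the star. The induced scheme can reconstruct which slots were taken from which garages were taken, so it is well defined. Its cost is no larger than the cost in the graph, and $\OPT$ in the graph lies in $[1,2]$. Finally, $n=K^{\Theta(K)}$ gives $K=\Theta(\log n/\log\log n)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Pricing Parking Slots on Trees}

Now let $d$ be the path metric of a tree on $V$ with positive edge lengths $w(e)$, and assume $|V|\ge2$. We describe an online algorithm, bound its cost, and then show that prices make the cars follow it.

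\subsection{The List Algorithm}

A \emph{star hierarchy} is a recursive partition of $V$ into connected sets called \emph{clusters}, starting with $V$ and ending with single vertices. Every cluster $C$ with $|C|>1$ is split into \emph{children} $C_0,C_1,\ldots,C_m$, where $m\ge1$. The child $C_0$ is the \emph{core}. The others are \emph{petals}, and each is joined to the core by an edge.

Fix a star hierarchy. Before each car arrives, draw for every cluster a new uniformly random order of its petals. For a vertex $v$ and a cluster $C$, define a list $L_v(C)$ of the slots in $C$. If $C$ is one vertex, list its slots in a fixed order. Otherwise concatenate the lists $L_v(C')$ of its children in this order:
\begin{enumerate}
\item the child nearest to $v$;
\item the core, if it is not yet listed;
\item the remaining petals, in the order drawn.
\end{enumerate}
The \emph{list algorithm} gives a car with goal $v$ the first vacant slot of $L_v(V)$.

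We use two properties of the lists. First, the slots of any cluster are consecutive in every list. Second, if $v,v'$ lie in a cluster $C$, then $L_v(V)$ and $L_{v'}(V)$ both begin with the slots of $C$ and agree afterwards. The reason is that $L_v(C')$ depends on $v$ only through the vertex of $C'$ nearest to $v$. For a cluster $C'$ disjoint from $C$, this vertex is the same for $v$ and $v'$.

\subsection{The Effect of One Car}

Fix an input and one of its cars. The \emph{base run} omits this car and uses the same random orders for the others. From that car on, the full run has the same vacant slots as the base run except for one, the \emph{ghost}. Initially the ghost is the slot taken by the omitted car.

A later car acts differently in the two runs only if it takes the ghost in the base run. In the full run it then takes the next slot on its list that is vacant in the base run, and the ghost \emph{moves} there. The two costs of this car differ by at most the length of the move. Since clusters are consecutive in the lists, the ghost leaves a cluster only when the base run fills it, and never returns.

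Condition on all slots taken in the base run. This imposes one condition on the random orders of each car separately. So the orders of different cars stay independent, and the ghost is a Markov chain.

Fix a threshold $\varepsilon\ge0$. Let $T(C)$ be the largest expected total length of the ghost's moves that stay inside $C$ and are longer than $\varepsilon$. The maximum is over all inputs, base runs, starting times and starting slots in $C$.

\begin{lemma}\label{lem:star}
If $C$ has core $C_0$ and petals $C_1,\ldots,C_m$, then
\[
T(C)\le T(C_0)+(1+H_{m-1})\Bigl(\max_{1\le k\le m}T(C_k)+\diam C\Bigr).
\]
\end{lemma}

\begin{proof}
Consider a move between two children. The car that causes it has just filled the ghost's child in the base run, and all children earlier in its list are full. So the ghost goes to the core if the core has a vacancy. Otherwise it goes to the first petal, in the order drawn, that still has one. Permuting these petals among themselves does not change the car's slot in the base run. Hence, even after conditioning, the new petal is uniform among them.

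Order the petals by the time at which the base run fills them, placing unfilled ones last. After the first petal visited, each new petal is uniform over a suffix of the petals that come later than the previous one. With $r$ later petals, the expected number of further visits is at most $H_r$. This follows by induction from $1+\frac1s\sum_{k=0}^{s-1}H_k=H_s\le H_r$ for $1\le s\le r$.

So the ghost visits at most $1+H_{m-1}$ petals in expectation, and visits the core at most once. The number of moves between children is at most the number of petals visited. By the Markov property, a visit to $C_k$ contributes at most $T(C_k)$ in expectation.
\end{proof}

\begin{lemma}\label{lem:hybrid}
Let $v,v'$ lie in a cluster $C$. Changing the goal of one car from $v$ to $v'$ changes the expected cost of the list algorithm by at most $\diam C+2T(C)+2n\varepsilon$.
\end{lemma}

\begin{proof}
Run both inputs with the same random orders, so that they share a base run. If $C$ is full when the car arrives, it takes the same slot in both runs. Otherwise it parks within $C$ in both. Either way its own cost changes by at most $\diam C$.

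In the first case the runs agree from then on. In the second, both ghosts stay in $C$ until the base run takes the last vacant slot of $C$. At that moment both ghosts are on this slot, so the two runs agree from then on. Before that, their costs differ by at most the total movement of the two ghosts inside $C$. Each ghost moves at most $n$ times, so its short moves contribute at most $n\varepsilon$.
\end{proof}

\subsection{Choosing the Hierarchy}

Let $\lambda=\lceil\log_2n\rceil+1$ and $\tau=\lambda^3$. Root the tree and partition its edges into downward paths, called \emph{streets}, as follows. The street that enters an internal vertex continues to a child with the largest subtree. The edges to the other children start new streets, as do all edges at the root. Every downward path then uses at most $\lambda$ streets. The \emph{street of} a vertex is the one containing the edge to its parent. For the root, choose any street that starts there.

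For each street and each integer $i$, do the following. Treat edges shorter than $\tau^{i-1}/n$ as having length zero. Lay out the edges from top to bottom as consecutive half-open intervals, starting at $0$. Draw $\sigma$ uniformly from $[0,\tau^i)$. An edge is \emph{$i$-marked} if its interval meets $\sigma+\tau^i\mathbb Z$, and \emph{$i$-first} if it contains $\sigma$. We record three facts.
\begin{itemize}
\item A segment of a street with no $i$-marked edge has true length at most $\tau^i+\tau^{i-1}$.
\item An initial segment with no $i$-first edge has no $i$-marked edge.
\item An edge $e$ is $i$-marked with probability at most $w(e)/\tau^i$. It is always $i$-marked if $\tau^i\le w(e)$, and never if $\tau^{i-1}>n\,w(e)$.
\end{itemize}

The \emph{level} $\ell(e)$ of an edge is the largest $i$ for which it is $i$-marked or $(i-1)$-first. Then
\begin{equation}\label{eq:level}
\E\,\tau^{\ell(e)}\le\sum_i\tau^{i+1}\Pr[e\text{ is $i$-marked}]\le(\lambda+3)\,\tau\,w(e).
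\end{equation}
Here the terms with $\tau^i\le w(e)$ sum to at most $2\tau w(e)$. At most $\lambda+1$ other terms are nonzero, and each is at most $\tau w(e)$.

An \emph{$i$-block} is a connected component of the forest of edges of level at most $i$. Its \emph{spine} is its intersection with the street of its top vertex. Every other street with an edge in the block meets it in an initial segment, which we call a \emph{stub}.

The spine has no $(i+1)$-marked edge, so its length is at most $\tau^{i+1}+\tau^i$. It thus has at most $\tau+1$ edges that are $i$-marked, and at most $\tau+2$ edges of level $i$. A stub has no $i$-first edge, and hence no $i$-marked edge. So it has length at most $2\tau^i$ and at most one edge of level $i$. In particular, an $i$-block has diameter at most $2\tau^{i+1}+4\lambda\tau^i\le3\tau^{i+1}$.

We obtain a star hierarchy by assembling each $i$-block from its $(i-1)$-blocks. In each step, the cluster built so far is the core.
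\begin{enumerate}
\item Start with the $(i-1)$-block that contains the top vertex.
\item Going down the spine, add the other $(i-1)$-blocks that meet it, one petal at a time. This takes at most $\tau+2$ steps.
\item Add as petals all remaining $(i-1)$-blocks of the $i$-block that are adjacent to the current cluster, and repeat until none remain. This takes at most $\lambda$ steps, because a downward path from the spine uses at most $\lambda$ stubs.
\end{enumerate}

\subsection{Proof of Approximation}

\begin{lemma}\label{lem:approx}
With this random hierarchy, the list algorithm has expected cost $O(\log^{11}n)\cdot\OPT$.
\end{lemma}

\begin{proof}
Fix the hierarchy and an integer $i$, and put $\varepsilon=3\tau^{i-\lambda+1}$. Let $T_j$ be the maximum of $T(C)$ over all $j$-blocks. The diameter bound gives $T_{i-\lambda}=0$. Applying Lemma~\ref{lem:star} to each assembly step gives
\[
T_j\le b\,(T_{j-1}+3\tau^{j+1}),\qquad\text{where } b=\tau+3+\lambda(1+H_n)\le\tau(1+3/\lambda).
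\]
Dividing by $\tau^{j+1}$ and iterating $\lambda$ times, we get $T_i/\tau^{i+1}\le3b\lambda(1+3/\lambda)^\lambda=O(\lambda\tau)$. Also $n\varepsilon\le3\tau^{i+1}$. By Lemma~\ref{lem:hybrid}, moving one goal within an $i$-block changes the expected cost by $O(\lambda\tau^{i+2})$.

Two distinct vertices $v,v'$ share an $i$-block when $i$ is the largest level on the path between them. For this $i$, the value $\tau^i$ is at most the sum of $\tau^{\ell(e)}$ over the path. Averaging over the hierarchy and using \eqref{eq:level}, moving one goal from $v$ to $v'$ changes the expected cost by
\[
O(\lambda^2\tau^3)\,d(v,v')=O(\lambda^{11})\,d(v,v').
\]

Let $s_1,s_2,\ldots$ be the garages used by an optimal assignment. On the input with these goals, every car parks at its goal and the cost is zero. Replace $s_k$ by the true goal $g_k$, one car at a time. The expected cost grows by $O(\lambda^{11})\sum_kd(s_k,g_k)$ in total.
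\end{proof}

\subsection{Pricing Scheme}

Fix the vacant slots and the petal orders for the next car. Let $f(v)$ be the garage that the list algorithm assigns to goal $v$. The map $f$ can be computed before the car arrives, and $f(s)=s$ for every open garage $s$.

\begin{lemma}\label{lem:price}
There are prices under which, for every $v$, a car with goal $v$ strictly prefers $f(v)$ to every other open garage.
\end{lemma}

\begin{proof}
Let $s=f(v)$, and let $u$ lie on the path from $v$ to $s$. We first show that $f(u)=s$. Take a cluster containing $s$, and let $C'$ be its child containing $s$. The child nearest to $u$ is either $C'$, or the child nearest to $v$, or the core lying between these two. In each case, every child that precedes $C'$ for $u$ also precedes it for $v$, and is therefore full. This holds for all clusters containing $s$, so $f(u)=s$.

The regions $f^{-1}(s)$ are thus connected, and contracting them leaves a tree. For prices $P$, write $\varphi(v)=d(v,f(v))+P(f(v))$. Fix the price of one open garage and traverse the tree of regions. Price each new region so that $\varphi$ is equal at the two ends of the edge by which we enter it.

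Then $\varphi$ changes by at most $w(e)$ along each edge $e$, and does not change along an edge between regions. If $s\ne f(v)$ is open, the path from $v$ to $s$ contains such an edge. Hence
\[
d(v,s)+P(s)=d(v,s)+\varphi(s)>\varphi(v).
\]
Adding a constant makes all prices nonnegative.
\end{proof}

The scheme draws the hierarchy once. Before each car it draws the petal orders, computes $f$, and posts the prices of Lemma~\ref{lem:price}. Lemma~\ref{lem:approx} now gives the following.

\begin{theorem}\label{thm:tree}
Every tree with $n$ slots has a randomized pricing scheme with price of anarchy $O(\log^{11}n)$ whose prices depend only on its random bits and on the current set of occupied slots.
\end{theorem}

\section{Discussion}

\subsubsection*{Observable History}

Theorem~\ref{thm:main} concerns the parking model of \cite{CEFJ15}, in which goals stay private. It does not apply to schemes that learn each goal after the car has parked, as in \cite{AAP23}, since such a scheme sees the first overflow. We do not settle whether this extra information allows a polylogarithmic ratio in every metric. Nor does the argument apply to the $k$-server problem, where the position of a server reveals the request.

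\subsubsection*{Between Trees and General Metrics}

Our town has many pairwise distant goals that prices cannot tell apart, and its doubling dimension grows with $n$. The Euclidean plane and planar road networks are natural cases that neither theorem covers.

\subsubsection*{The Exponent}

The factor $1/\log\log n$ arises because each doubling of the scale uses batches of polylogarithmic size. This keeps the chances of detection and of a hit small over all $K$ stages. We do not know whether a lower bound of $n^{\Omega(1)}$ holds.

\end{document}
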